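\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tod}{\xrightarrow[n\to\infty]{(\mathrm{d})}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}

\title[Minkowski sum of random walk ranges]{Limit theorems for the Minkowski sum of random walk ranges}
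\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit law of the number of points in the Minkowski sum of the ranges of $N\ge2$ independent simple random walks on $\Z^d$, for all $N$ and $d$. For $d>2N$ we prove a central limit theorem, with a logarithmic correction and an explicit variance when $d=2N+1$. For $d=2N$ we obtain a strong law of large numbers and non-Gaussian fluctuations, which are given by the renormalized self-intersection local time of additive Brownian motion. For $d<2N$ the limit is the volume of the range of that process.
\end{abstract}
\maketitle

\section{Introduction}

Let $X^1,\dots,X^N$ be independent simple random walks on $\Z^d$ started at the origin, and let $\cR^i_n=\{X^i_0,\dots,X^i_{n-1}\}$ be their ranges. The Minkowski sum of these sets is the range of the additive random walk
\[
S_t=X^1_{t_1}+\dots+X^N_{t_N},\qquad t=(t_1,\dots,t_N),
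\]
over $t\in\{0,\dots,n-1\}^N$. For a finite non-empty set $A\subset\Z^d$ we consider the volume of the corresponding sausage,
\[
V_n=|\cR^1_n+\dots+\cR^N_n+A|.
\]
Asselah, Okada, Schapira and Sousi \cite[Theorem 1.4]{AOSS} proved that if $d>2N$, then there is a constant $f_N(A)>0$ such that
\begin{equation}\label{eq:LLN}
\lim_{n\to\infty}\frac{V_n}{n^N}=f_N(A)\qquad\PP\text{-a.s.}
\end{equation}
They also showed that $f_N$ is comparable to the capacity associated with the kernel $(1+|x|)^{2N-d}$. The case $N=1$ of \eqref{eq:LLN} is the theorem of Kesten, Spitzer and Whitman, and $f_1$ is the Newtonian capacity.

For a single walk much finer results are classical. With $A=\{0\}$, a central limit theorem was obtained by Jain and Orey \cite{JO} for $d\ge5$, and by Jain and Pruitt \cite{JP} for $d=3,4$. In the plane, Dvoretzky and Erd\H{o}s \cite{DE} showed that $V_n\sim\pi n/\log n$, and Le Gall \cite{LG} identified the fluctuations with the renormalized self-intersection local time of Brownian motion. Baccara and Ishak \cite{BI} recently extended his theorem to arbitrary $A$. The same regimes appear, two dimensions higher, for the Newtonian capacity of the range, see \cite{ASS1} for $d\ge6$, \cite{Sch} for $d=5$, \cite{ASS2} for $d=4$ and \cite{Chang} for $d=3$.

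For $N\ge2$ the literature has dealt mainly with potential theory, starting with Fitzsimmons and Salisbury \cite{FS}. Hitting probabilities of Minkowski sums were estimated up to constant factors in \cite{AOSS}, \cite{BCP} and \cite{Ishak}, and Chen \cite{Chen} studied the local times of additive random walks in low dimensions. To our knowledge, the fluctuations of $V_n$ have not been determined for any $N\ge2$. One obstacle is that an additive walk has no first hitting times, and the Markov property at such times is the usual tool for computing the size of the intersection of two ranges.

This article gives the limit law of $V_n$ for every $N\ge2$ and every $d$. We set
\begin{equation}\label{eq:beta}
\beta=\frac{d^N}{2\pi^N(N-1)!},
\end{equation}
and we denote by $W_t=W^1_{t_1}+\dots+W^N_{t_N}$, $t\in[0,1]^N$, the additive Brownian motion built from independent standard Brownian motions in $\R^d$. Our first result (Theorem \ref{tm:CLT}) states that for $d>2N$ there is $\sigma>0$ such that
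\begin{equation}\label{eq:CLT}
\frac{V_n-f_N(A)\,n^N}{\sigma\, n^{N-1}\sqrt{a_n}}\tod\mathcal N(0,1),
\qquad\text{where}\quad
a_n=\begin{cases}n,&d\ge2N+2,\\ n\log n,&d=2N+1.\end{cases}
\end{equation}
For $d=2N+1$ we find that $\sigma^2=\frac{2d}{d-2}\beta^2f_N(A)^4$. In the critical dimension $d=2N$ we prove (Theorem \ref{tm:crit}) that
\begin{equation}\label{eq:crit}
\lim_{n\to\infty}\frac{\log n}{n^N}V_n=\frac1\beta\quad\PP\text{-a.s.}
\qquad\text{and}\qquad
\frac{(\log n)^2}{n^N}\bigl(V_n-\E[V_n]\bigr)\tod-\frac{d^N}{\beta^2}\,\gamma,
\end{equation}
where $\gamma$ is the renormalized self-intersection local time of $W$. This variable is not Gaussian. Finally, for $d<2N$ we show (Theorem \ref{tm:low}) that
\begin{equation}\label{eq:low}
(d/n)^{d/2}\,V_n\tod\Leb\bigl(W([0,1]^N)\bigr).
\end{equation}
The proof of \eqref{eq:CLT} also yields a central limit theorem for the capacity $f_{N-1}(\cR^1_n+A)$ whenever $d>2N$. For $N=2$ and $A=\{0\}$ this is the known result of \cite{ASS1} and \cite{Sch}.

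Our starting point is Le Gall's dyadic decomposition \cite{LG}. Write $\cS(B)=\{S_t:t\in B\}+A$. If a box of time indices is cut into two boxes $B$ and $B'$, then
\begin{equation}\label{eq:incl}
|\cS(B\cup B')|=|\cS(B)|+|\cS(B')|-|\cS(B)\cap\cS(B')|.
\end{equation}
For $d\ge2N+2$ a moment bound on the error term is enough. For $d=2N$ and $d=2N+1$ this term produces the fluctuations, and we must show that it is close to a multiple of the number of pairs $(s,t)\in B\times B'$ with $S_s=S_t$. The two sets share $N-1$ walks, so they are far from independent. We use a martingale in the remaining time direction to show that the intersection hardly changes when one of the sets is smoothed by a heat kernel. After smoothing, only the average density of that set matters. No hitting probabilities are needed. In particular, the constant $1/\beta$ in \eqref{eq:crit} comes from a quadratic recursion for the density. For $d>2N$, the Hoeffding decomposition \cite{Hoef} reduces the problem to an almost additive functional of one walk. We treat that functional by Hammersley's lemma and a fourth moment recursion, as is done in \cite{ASS1} and \cite{CSS}.

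Sections \ref{sec:CLT}, \ref{sec:crit} and \ref{sec:low} contain the proofs of \eqref{eq:CLT}, \eqref{eq:crit} and \eqref{eq:low}. Three auxiliary lemmas are proved in Section \ref{sec:tech}.

Throughout, $N\ge2$ and, without loss of generality, $0\in A$. Positive constants $c,C$ depend only on $d,N,A$ and on the order of the moment being estimated. For a random variable $Z$ we write $\ol Z=Z-\E[Z]$ and $\|Z\|_p=\E[|Z|^p]^{1/p}$. For functions on $\Z^d$ we write $(\cdot,\cdot)$ for the scalar product, $|\cdot|_p$ for the $\ell^p$ norm, $\tau_z\phi=\phi(\cdot-z)$ and $\check\phi=\phi(-\,\cdot)$. We abbreviate $X=X^1$. The law of $X_k$ is $p_k$, and we recall that $p_k\le C(k+1)^{-d/2}$. The characteristic function $\lambda$ of $X_1$ satisfies $\lambda(\xi)\le1-c|\xi|^2$ on $\T=[-\pi,\pi]^d$.

\section{Central limit theorem}\label{sec:CLT}

In this section we treat the dimensions in which \eqref{eq:LLN} holds. We write $f=f_N(A)$.

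\begin{theorem}\label{tm:CLT}
Let $d>2N$. There is $\sigma=\sigma(d,N,A)>0$ such that $\Var(V_n)\sim\sigma^2n^{2N-2}a_n$ and \eqref{eq:CLT} holds. If $d=2N+1$, then $\sigma^2=\frac{2d}{d-2}\beta^2f^4$.
\end{theorem}

We first study the error term in \eqref{eq:incl}, and then the variance. The theorem is proved in the last subsection.

\subsection{Error term estimates}
These estimates are also used in Section \ref{sec:crit}, so here we only assume that $d\ge2N$. Intervals $[a,b)$ consist of non-negative integers. A box is a product $B=B_1\times\dots\times B_N$ of intervals, called its sides. We set
\begin{gather*}
\ell_B(x)=|\{t\in B:S_t=x\}|,\qquad \ell^A_B=\ell_B*\one_A,\\
V(B)=|\cS(B)|,\qquad Q(B)=\tfrac12(\ell_B,\ell_B),\qquad Q^M(B)=\tfrac12(p_M*\ell_B,\ell_B).
\end{gather*}
Both $\one_{\cS(B)}$ and $\ell_B$ are bounded by $\ell_B^A$, and $0\le Q^M\le Q$. For any such functional $U$ we write $U_n=U([0,n)^N)$. We also set
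\[
q_n=\frac{\E[V_n]}{n^N}\le|A|,\qquad
h(r)=\begin{cases}r,&d=2N,\\ \sqrt r,&d=2N+1,\\ \log(r+1),&d\ge2N+2,\end{cases}
\qquad
\Lambda_i(B)=\frac{|B|}{|B_i|}\,h(|B_i|).
\]
We shall use Kac's moment inequality, which follows by ordering the times and applying the Markov property: for $\psi\ge0$ and $p\in\N$,
\begin{equation}\label{eq:Kac}
\Bigl\|\sum_{s<r}\psi(X_s)\Bigr\|_p\le p\,\sup_z\sum_{s<r}(p_s*\psi)(z).
\end{equation}

\begin{lemma}\label{lm:mom}
Let $p\in\N$. If $B,B'$ are boxes with $B_i\cap B_i'=\emptyset$, then
\[
\sup_z\bigl\|(\tau_z\ell^A_B,\ell^A_{B'})\bigr\|_p\le C\sqrt{\Lambda_i(B)\Lambda_i(B')}.
\]
Moreover, $\|Q(B)\|_p\le C|B|\log(|B|+1)$ for every box $B$.
\end{lemma}

\begin{proof}
Because of the supremum we may take $A=\{0\}$, and we may take $i=1$. Let $g_r=\sum_{k\ge0}e^{-k/r}p_k$. Then $\sum_{k<r}p_k\le e\,g_r$ and $0<\hat g_r(\xi)\le C(r^{-1}+|\xi|^2)^{-1}$ on $\T$.

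\smallskip\noindent\textit{Step 1.}
Let $\mu\ge0$ be deterministic with finite support, and let $Y=\sum_{s<r}\mu(\cdot-X_s)$. By the Markov property,
\[
\E\Bigl[\prod_{j=1}^pY(x_j)\Bigr]\le e^p\sum_\pi\Gamma(x_{\pi(1)},\dots,x_{\pi(p)}),\qquad
\Gamma(x)=\sum_{y_1,\dots,y_p}\prod_{j=1}^pg_r(y_j-y_{j-1})\mu(x_j-y_j),
\]
where $\pi$ runs over permutations and $y_0=0$. The Fourier transform of $\Gamma$ is $\prod_j\hat\mu(\xi_j)\hat g_r(\xi_j+\dots+\xi_p)$. Since $g_r$ and $\mu$ are non-negative, for every $\eta$ we have
\[
(2\pi)^{-d}\int_\T|\hat\mu(\xi)|^2\hat g_r(\xi+\eta)^2\dd\xi=\bigl|(e^{i\eta\cdot}g_r)*\mu\bigr|_2^2\le|g_r*\mu|_2^2 .
\]
Integrating in $\xi_1,\dots,\xi_p$, in this order, gives $|\Gamma|_2\le|g_r*\mu|_2^p$. Let $Y'$ be defined in the same way from $r'$, $\mu'$ and an independent walk. Expanding the power and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:step1}
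\E[(Y,Y')^p]\le C\,|g_r*\mu|_2^p\,|g_{r'}*\mu'|_2^p.
\end{equation}

\smallskip\noindent\textit{Step 2.}
Let $\ell^j$ be the occupation measure of $X^j$ over $B_j$. Let $\psi\ge0$ be deterministic and summable, with $\hat\psi\ge0$. Then $g_r*\psi$ is maximal at the origin, so \eqref{eq:Kac} gives
\[
\bigl\|(\psi*\ell^j*\check\ell^j)(0)\bigr\|_p\le2|B_j|\,\Bigl\|\sum_{s<|B_j|}\psi(X_s)\Bigr\|_p\le C|B_j|\,(g_{|B_j|}*\psi)(0).
\]
We apply this to one walk at a time, conditionally on the remaining ones. For $\mu=\ell^2*\dots*\ell^N$ and $r=|B_1|$ the result is
\begin{equation}\label{eq:step2}
\bigl\||g_r*\mu|_2^2\bigr\|_p\le C\frac{|B|}{|B_1|}\int_\T\frac{\dd\xi}{(r^{-1}+|\xi|^2)^2|\xi|^{2N-2}}\le C\Lambda_1(B).
\end{equation}
In the same way $\|Q(B)\|_p\le C|B|\int_\T(|B|^{-1}+|\xi|^2)^{-N}\dd\xi$, which is the second claim.

\smallskip\noindent\textit{Step 3.}
Suppose that $B_1$ lies to the left of $B'_1$. Read $X^1$ backwards on $B_1$ and forwards on $B_1'$. This gives two independent simple random walks, which are independent of the displacement of $X^1$ between the two intervals. We condition on that displacement and on $X^2,\dots,X^N$, and we apply \eqref{eq:step1}. Its right-hand side is invariant under translations of $\mu$ and $\mu'$. The first claim now follows from \eqref{eq:step2} and the Cauchy--Schwarz inequality.
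\end{proof}

The cube $[0,n)^N$ is obtained from $[0,n-r)^N$ by adding $N$ slabs of thickness $r$, one after another. Hence $0\le V_n-V_{n-r}\le Crn^{N-1}$, and Lemma \ref{lm:mom} gives, uniformly in $M$,
\begin{equation}\label{eq:round}
\|Q_n-Q_{n-r}\|_2+\|Q^M_n-Q^M_{n-r}\|_2\le Cn^{N-1}\bigl(\sqrt{h(r)h(n)}+r\log(n+1)\bigr).
\end{equation}

In the next three lemmas we assume that $d\in\{2N,2N+1\}$, and we write
\[
\Lambda=n^{N-1}h(n)=n^{2N-d/2}.
\]
If $B,B'\subset[0,n)^N$ are boxes with $B_1\cap B'_1=\emptyset$ and $|B_1|\le\eps n$, where $\eps\le1$, then Lemma \ref{lm:mom} yields
\begin{equation}\label{eq:thin}
\sup_z\bigl\|(\tau_z\ell^A_B,\ell^A_{B'})\bigr\|_p\le C\eps^{1/4}\Lambda .
\end{equation}

Let $m$ divide $n$. The cubes $mt+[0,m)^N$ are called cells, and a box which is a union of cells is called an $m$-box. For an $m$-box $B$ we set $F_B=\sum_{b\subset B}\one_{\cS(b)}$, the sum being over cells. A random function $\Psi$ on $\Z^d$ is said to be \emph{attached} to a box $B'$ if $0\le\Psi\le\ell^A_{B'}$ and $\Psi$ is a deterministic function of $(S_t)_{t\in B'}$ which commutes with translations of $\Z^d$. Examples are $F_{B'}$, $F_{B'}-\one_{\cS(B')}$, and $\ell_{B''}$ for $B''\subset B'$.

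Two disjoint boxes have disjoint sides in some coordinate. By relabelling the walks, and replacing $X^1_s$ by $X^1_{n-1-s}-X^1_{n-1}$ if necessary, we may assume in each estimate below that $B_1$ lies to the right of $B_1'$. These operations preserve cells, attached functions and scalar products.

\begin{lemma}\label{lm:smooth}
Let $B,B'\subset[0,n)^N$ be disjoint $m$-boxes, let $\Psi$ be attached to $B'$, and let $M\le n$ be a positive multiple of $m$. For $\Phi_B=F_B$, and also for $\Phi_B=\ell_B$,
\[
\|(\Phi_B-p_M*\Phi_B,\Psi)\|_2\le C(M/n)^{1/16}\Lambda.
\]
\end{lemma}

\begin{proof}
Let $s_k=\min B_1+(k-1)M$. We cut $B$ into slabs $B^1,\dots,B^K$ with first sides $[s_k,s_{k+1})$, and one remaining slab of thickness less than $M$. Put
\[
D_k=(\Phi_{B^{k+1}}-p_M*\Phi_{B^k},\Psi),\qquad1\le k<K.
\]
The variable in the statement differs from $\sum_kD_k$ by at most four terms, each of which involves a single slab. By \eqref{eq:thin} their norms are at most $C(M/n)^{1/4}\Lambda$.

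Let $\cF_k$ be generated by $X^2,\dots,X^N$ and $(X^1_s)_{s\le s_k}$. Then $\Psi$ is $\cF_1$-measurable and $D_k$ is $\cF_{k+2}$-measurable. The slabs differ only by a shift of the first side by a multiple of $m$. Hence there is a function $\phi$, depending on $X^2,\dots,X^N$ but not on $k$, such that $\E[\Phi_{B^k}\mid\cF_k]=\phi(\cdot-X^1_{s_k})$. It follows that
\[
\E[\Phi_{B^{k+1}}\mid\cF_k]=(p_M*\phi)(\cdot-X^1_{s_k})=p_M*\E[\Phi_{B^k}\mid\cF_k].
\]
Thus $\E[D_k\mid\cF_k]=0$, and $D_k,D_l$ are orthogonal if $|k-l|\ge2$. With $J_k(z)=(\tau_z\ell^A_{B^k},\ell^A_{B'})$, Jensen's inequality gives
\[
\Bigl\|\sum_kD_k\Bigr\|_2^2\le3\sum_k\E[D_k^2]\le C\sup_z\sum_k\E[J_k(z)^2]\le C\sup_z\Bigl\|\sum_kJ_k(z)\Bigr\|_2\,\bigl\|\max_kJ_k(z)\bigr\|_2 .
\]
By \eqref{eq:thin}, the first factor is at most $C\Lambda$. The second is at most $K^{1/8}\max_k\|J_k(z)\|_8\le C(M/n)^{1/8}\Lambda$, because $K\le n/M$.
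\end{proof}

From now on $\delta=1/(64(d+1))$.

\begin{lemma}\label{lm:hom}
Let $m$ be even, let $B,B'\subset[0,n)^N$ be disjoint $m$-boxes, and let $\Psi$ be attached to $B'$. Then
\[
\|(F_B-q_m\ell_B,\Psi)\|_2\le C(m/n)^\delta\Lambda.
\]
\end{lemma}

\begin{proof}
Write $\Phi_B=F_B-q_m\ell_B$, and set
\[
K=n/m,\qquad L=\lfloor K^{1/2}\rfloor,\qquad M=m\lfloor K^{1-1/(4d+4)}\rfloor.
\]
By Lemma \ref{lm:smooth}, replacing $\Phi_B$ by $p_M*\Phi_B$ costs at most $CK^{-\delta}\Lambda$. As $|\Psi|_1\le Cn^N$, it suffices to show that
\begin{equation}\label{eq:sup}
\bigl\||p_M*\Phi_B|_\infty\bigr\|_2\le CK^{-1/8}n^{N-d/2}.
\end{equation}
Let $\chi(x)=(-1)^{x_1+\dots+x_d}$. Since $\lambda$ changes sign under the shift by $(\pi,\dots,\pi)$,
\[
p_M=(1+(-1)^M\chi)\,\tilde p,\qquad\tilde p(x)=(2\pi)^{-d}\int_{\T\cap\{\lambda>0\}}\lambda(\xi)^Me^{-ix\cdot\xi}\dd\xi.
\]
The function $\tilde p$ is bounded by $CM^{-d/2}$ and has Lipschitz constant at most $CM^{-(d+1)/2}$. We have to bound $\tilde p*(\omega\Phi_B)$ for $\omega=1$ and $\omega=\chi$.

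For a cell $b$, the variable $(\omega,\Phi_b)$ is bounded by $Cm^N$. It depends only on the increments of the walks within the sides of $b$, since $\chi(S_t)$ is deterministic. It is also centered. For $\omega=1$ this is the definition of $q_m$. For $\omega=\chi$ and $b=[0,m)^N$, time reversal shows that $\Phi_b(\cdot+X^1_{m-1})$ has the law of $\Phi_b$, while $\chi(X^1_{m-1})=-1$.

Partition $B$ into at most $C(n/(Lm))^N$ $m$-boxes $R$ with sides of length at most $Lm$. In each $R$, at most $NL^{2N-1}$ ordered pairs of cells have the same $i$-th side for some $i$. All other pairs give independent variables. Therefore $\|(\omega,\Phi_R)\|_2\le C(Lm)^NL^{-1/2}$. For a fixed $t_R\in R$,
\[
|\tilde p*(\omega\Phi_R)|_\infty\le CM^{-d/2}|(\omega,\Phi_R)|+CM^{-(d+1)/2}\sum_{t\in R}\bigl(1+|S_t-S_{t_R}|\bigr).
\]
Taking norms and summing over $R$, we bound the left-hand side of \eqref{eq:sup} by
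\[
Cn^NM^{-d/2}\bigl(L^{-1/2}+(Lm/M)^{1/2}\bigr)\le Cn^{N-d/2}K^{-1/4}(n/M)^{(d+1)/2}\le Cn^{N-d/2}K^{-1/8}.\qedhere
\]
\end{proof}

We can now compare the two ways of counting intersections. Subadditivity gives $q_n\le q_m$ when $m$ divides $n$, and we set
\[
\theta(m,n)=q_m^{-2}(m/n)^\delta+(1-q_n/q_m)^\delta .
\]

\begin{lemma}\label{lm:inter}
Let $m$ be even, let $B,B'\subset[0,n)^N$ be disjoint $m$-boxes, and let $\theta=\theta(m,n)$. Then
\[
\bigl\||\cS(B)\cap\cS(B')|-q_m^2(\ell_B,\ell_{B'})\bigr\|_2\le Cq_m^2(\theta+\theta^{1/4})\Lambda.
\]
\end{lemma}

\begin{proof}
Write $I=|\cS(B)\cap\cS(B')|$, $\tilde I=(F_B,F_{B'})$ and $J=(\ell_B,\ell_{B'})$. Two applications of Lemma \ref{lm:hom} give
\begin{equation}\label{eq:tilde}
\|\tilde I-q_m^2J\|_2\le C(m/n)^\delta\Lambda\le Cq_m^2\theta\Lambda.
\end{equation}
We claim that also
\begin{equation}\label{eq:L1}
\E[\tilde I-I]\le Cq_m^2\theta\Lambda.
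\end{equation}
With $\Psi_B=F_B-\one_{\cS(B)}$ we have $0\le\tilde I-I\le(F_B,\Psi_{B'})+(\Psi_B,F_{B'})$. By symmetry it is enough to treat the first term, for which Lemma \ref{lm:hom} gives
\[
\E[(F_B,\Psi_{B'})]\le q_m\E[(\ell_B,\Psi_{B'})]+C(m/n)^\delta\Lambda.
\]
Let $\eps\in(0,1]$. Let $B^-$ consist of those $t\in B$ with $t_1\le\max B_1'+\eps n$, and let $B^+=B\setminus B^-$. The function $\ell_{B^-}$ is attached to $B$, so Lemma \ref{lm:hom} and \eqref{eq:thin} yield
\[
\E[(\ell_{B^-},\Psi_{B'})]\le\E[(\ell_{B^-},F_{B'})]\le C\bigl(q_m\eps^{1/4}+(m/n)^\delta\bigr)\Lambda.
\]
Given $X^2,\dots,X^N$ and $X^1$ up to time $\max B_1'$, the conditional mean of $\ell_{B^+}(x)$ is at most $Cn^N(\eps n)^{-d/2}$. Further, $V_n\le V(B')+\sum_{b\not\subset B'}V(b)$, where $b$ runs over cells of $[0,n)^N$. This shows that $\E[|\Psi_{B'}|_1]\le(q_m-q_n)n^N$, and hence
\[
\E[(\ell_{B^+},\Psi_{B'})]\le C\eps^{-d/2}(q_m-q_n)\Lambda.
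\]
We take $\eps=(1-q_n/q_m)^{1/d}$, or let $\eps\to0$ if $q_n=q_m$, and \eqref{eq:L1} follows.

The positive part of $I-q_m^2J$ is controlled by \eqref{eq:tilde}, as $I\le\tilde I$. Its negative part $Z$ satisfies $\|Z\|_1\le Cq_m^2\theta\Lambda$ by \eqref{eq:tilde} and \eqref{eq:L1}, and $\|Z\|_3\le q_m^2\|J\|_3\le Cq_m^2\Lambda$. It remains to use $\|Z\|_2\le\|Z\|_1^{1/4}\|Z\|_3^{3/4}$.
\end{proof}

We return to general $d\ge2N$. For a linear combination $U$ of $V$, $Q$ and $Q^M$, let
\[
\Delta_nU=U_{2n}-\sum_bU(b),
\]
where $b$ runs over the $2^N$ cubes of side length $n$ which make up $[0,2n)^N$. Halve this cube in each coordinate in turn. By \eqref{eq:incl}, $-\Delta_nV$ is the sum of $|\cS(B)\cap\cS(B')|$ over the resulting $2^N-1$ pairs of disjoint boxes, and $\Delta_nQ$ is the sum of $(\ell_B,\ell_{B'})$ over the same pairs. Lemma \ref{lm:mom} therefore gives
\begin{equation}\label{eq:defect}
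\|\Delta_nV\|_2\le Cn^{N-1}h(n),\qquad0\le q_n-q_{2n}=-\frac{\E[\Delta_nV]}{(2n)^N}\le C\frac{h(n)}n.
\end{equation}
If $d\in\{2N,2N+1\}$ and $m$ is an even divisor of $n$, then Lemma \ref{lm:inter} gives
\begin{equation}\label{eq:key}
\|\Delta_n(V+q_m^2Q)\|_2\le Cq_m^2(\theta+\theta^{1/4})\,n^{N-1}h(n),\qquad\theta=\theta(m,2n).
\end{equation}

The next lemma shows how these errors add up over the scales. We write $Z^\perp=\ol Z-\sum_{i=1}^N\E[\ol Z\mid X^i]$.

\begin{lemma}\label{lm:Hoef}
For $U$ as above,
\[
\|\ol U_{2n}\|_2\le2^{N-1/2}\|\ol U_n\|_2+\|\Delta_nU\|_2,\qquad
\|U_{2n}^\perp\|_2\le2^{N-1}\|U^\perp_n\|_2+\|\Delta_nU\|_2.
\]
\end{lemma}

\begin{proof}
Let $U_n=\sum_{E\subset\{1,\dots,N\}}U_{n,E}$ be the Hoeffding decomposition. The term $U_{n,E}$ depends only on the walks $X^i$ with $i\in E$, and it vanishes when any one of them is integrated out. The $E$-component of $\sum_bU(b)$ is $2^{N-|E|}$ times a sum of $2^{|E|}$ mutually orthogonal copies of $U_{n,E}$. Its squared norm is thus $2^{2N-|E|}\|U_{n,E}\|_2^2$. The maps $Z\mapsto\ol Z$ and $Z\mapsto Z^\perp$ are the orthogonal projections onto the components with $|E|\ge1$ and $|E|\ge2$, and both bounds follow.
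\end{proof}

\subsection{Variance of the volume}
Let $d>2N$. We introduce the independent copies
\[
H^i_n=f_{N-1}(\cR^i_n+A),\qquad i=1,\dots,N,
\]
of the non-decreasing process $H_n=H_n^1$. With $G=\sum_{k\ge0}p_k$ we also set
\begin{equation}\label{eq:T}
T_n=\frac12\sum_{s,t<n}\kappa(X_t-X_s),\qquad\kappa=(2G-\one_{\{0\}})^{*(N-1)}.
\end{equation}

\begin{lemma}\label{lm:red}
Let $\tilde h(n)=\sqrt n$ if $d=2N+1$, and $\tilde h(n)=\log^2(n+1)$ otherwise. Then
\begin{gather}
\bigl\|n^{1-N}\E[V_n\mid X^1]-H_n\bigr\|_2+\bigl\|n^{1-N}\E[Q_n\mid X^1]-T_n\bigr\|_2\le Ch(n),\label{eq:proj}\\
\Bigl\|n^{1-N}\ol V_n-\sum_{i=1}^N\ol H{}^i_n\Bigr\|_2\le C\tilde h(n),\label{eq:red}\\
0\le q_n-f\le Ch(n)/n,\qquad|\E[H_n]-fn|\le Ch(n),\label{eq:mean}\\
\|H_{n+k}-H_n-H_k'\|_4\le Ch(n+k),\label{eq:add}
\end{gather}
where $H'_k=f_{N-1}(\{X_n,\dots,X_{n+k-1}\}+A)$ is a copy of $H_k$ independent of $H_n$.
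\end{lemma}

\begin{proof}
For $U\in\{V,Q\}$ let
\[
U_{n,L}=L^{1-N}\,\E\bigl[U([0,n)\times[0,L)^{N-1})\bigm|X^1\bigr].
\]
As $L\to\infty$, we have $V_{n,L}\to H_n$ by \eqref{eq:LLN} for $N-1$ walks and bounded convergence. We have $Q_{n,L}\to T_n$ because $\sum_{|j|<L}(1-|j|/L)p_{|j|}$ increases to $2G-\one_{\{0\}}$. Halving the last $N-1$ sides and applying Lemma \ref{lm:mom}, we get $\|U_{n,L}-U_{n,2L}\|_2\le Cnh(L)/L$. Summation over $L=n,2n,4n,\dots$ proves \eqref{eq:proj}. If we instead cut the first side $[0,n+k)$ at $n$, apply Lemma \ref{lm:mom} and let $L\to\infty$, we obtain \eqref{eq:add}.

Let $w_n=n^{1-N}\|V_n^\perp\|_2$. By Lemma \ref{lm:Hoef} and \eqref{eq:defect}, $w_{2n}\le w_n+Ch(n)$. Also $w_{2n+1}\le w_{2n}+C$. Hence $w_n\le C\tilde h(n)$, which together with \eqref{eq:proj} gives \eqref{eq:red}. Finally, $q_n\to f$, so the first bound in \eqref{eq:mean} follows by summing \eqref{eq:defect} along $n,2n,4n,\dots$. The second then follows from \eqref{eq:proj}.
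\end{proof}

We next find the asymptotics of $v_n=\Var(H_n)$. The use of backtracks to prove positivity is an idea from \cite{ASS1}.

\begin{lemma}\label{lm:high}
If $d\ge2N+2$, then $v_n/n$ has a finite and strictly positive limit.
\end{lemma}

\begin{proof}
\textit{Step 1.} By \eqref{eq:add}, $\sqrt{v_{n+k}}\le\sqrt{v_n+v_k}+Ch(n+k)$. In particular $\sqrt{v_n}\le\sqrt{2v_{\lfloor n/2\rfloor}}+Ch(n)$, and so $v_n\le Cn$. Consequently
\[
v_{n+k}\le v_n+v_k+b_{n+k},\qquad b_n=C\sqrt n\,\log(n+1).
\]
Hammersley's lemma \cite{Ham} states that such an inequality, with $b_n$ non-decreasing and $\sum b_n/n^2<\infty$, implies that $v_n/n$ has a limit.

\smallskip\noindent\textit{Step 2.} Suppose that the limit is zero. By \eqref{eq:mean}, $(H_n-fn)/\sqrt n\to0$ in probability. We apply this on a grid of mesh $\eps\sqrt k$, use the monotonicity of $H$, and let $\eps\to0$. This shows that for all $b,r>0$,
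\begin{equation}\label{eq:window}
k^{-1/2}\max_{|n-bk|\le r\sqrt k}|H_n-fn|\xrightarrow[k\to\infty]{}0\qquad\text{in probability}.
\end{equation}
Group the steps of $X$ into consecutive pairs, and call a pair a backtrack if it equals $(e_1,-e_1)$. Let $\nu_j$ be the number of backtracks between the $(j-1)$-th and the $j$-th of the other pairs. The variables $\nu_j$ are i.i.d.\ geometric and independent of the values of the other pairs. Put $\rho_k=2\sum_{j\le k}(\nu_j+1)$. By \eqref{eq:window} and the central limit theorem for $\rho_k$, we have $(H_{\rho_k+1}-f\rho_k)/\sqrt k\to0$ in probability.

Repeating a backtrack adds no point to the range. Hence $H_{\rho_k+1}$ is determined by the other pairs and the indicators $\one_{\{\nu_j\ge1\}}$. Keep these data, resample the $\nu_j$ from their conditional law, and let $\rho'_k$ be the new value of $\rho_k$. As $f>0$, we get $(\rho_k-\rho_k')/\sqrt k\to0$ in probability. This is impossible, since $\rho_k-\rho_k'$ is a sum of $k$ i.i.d.\ centered variables of finite positive variance.
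\end{proof}

\begin{lemma}\label{lm:log}
If $d=2N+1$, then $Nv_n\sim\frac{2d}{d-2}\beta^2f^4\,n\log n$.
\end{lemma}

\begin{proof}
Let $U=V+f^2Q$ and $w_n=n^{1/2-N}\|\ol U_n\|_2$. For large $n$ take $m=2\lceil n^{1/4}\rceil$ and $n'=m\lfloor n/(2m)\rfloor$. By \eqref{eq:mean}, $f\le q_{2n'}\le q_m\le f+Cn^{-1/8}$, and so $\theta(m,2n')\le Cn^{-\delta/8}$. From \eqref{eq:key} and Lemma \ref{lm:mom} we obtain
\[
\|\Delta_{n'}U\|_2\le Cn^{N-1/2-\delta/32}.
\]
Since $0\le n-2n'<2m$, \eqref{eq:round} gives $\|U_n-U_{2n'}\|_2\le Cn^{N-11/16}$. By Lemma \ref{lm:Hoef}, $w_n\le w_{n'}+Cn^{-\delta/32}$. As $n'\le n/2$, the sequence $w_n$ is bounded. Conditioning on $X^1$ and using \eqref{eq:proj}, we arrive at
\[
\|\ol H_n+f^2\,\ol T_n\|_2\le C\sqrt n.
\]
The variance of $T_n$ is computed in Lemma \ref{lm:T}, and the claim follows because $d-1=2N$.
\end{proof}

\subsection{Proof of the central limit theorem}

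\begin{proof}[Proof of Theorem \ref{tm:CLT}]
By Lemmas \ref{lm:high} and \ref{lm:log}, $Nv_n\sim\sigma^2a_n$ with $\sigma>0$, and $\sigma$ has the stated value if $d=2N+1$. In particular $h(n)$ and $\tilde h(n)$ are $o(\sqrt{v_n})$. For large $n$ let $Z_n=\ol H_n/\sqrt{v_n}$. For each fixed $K\in\N$, \eqref{eq:add} gives
\begin{equation}\label{eq:blocks}
Z_n=\frac{1+o(1)}{\sqrt K}\sum_{j=1}^KZ^{(j)}_{\lfloor n/K\rfloor}+\mathcal E_n,\qquad\|\mathcal E_n\|_4\to0,
\end{equation}
where the summands are independent copies of $Z_{\lfloor n/K\rfloor}$ and the $o(1)$ is deterministic. For $K=2$ this yields
\[
\|Z_n\|_4\le(1+o(1))\bigl(\tfrac12\|Z_{\lfloor n/2\rfloor}\|_4^4+\tfrac32\bigr)^{1/4}+o(1).
\]
As $2^{-1/4}<1$, the norms $\|Z_n\|_4$ are bounded. By the Berry--Esseen theorem, the distribution function of $K^{-1/2}\sum_jZ^{(j)}_{\lfloor n/K\rfloor}$ is then within $CK^{-1/2}$ of the standard normal one. Letting $n\to\infty$ and then $K\to\infty$ in \eqref{eq:blocks}, we see that $Z_n$ converges in distribution to $\mathcal N(0,1)$.

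The processes $H^1,\dots,H^N$ are independent. Hence \eqref{eq:red} gives the asymptotics of $\Var(V_n)$ and the central limit theorem for $\ol V_n$. By \eqref{eq:mean} we may replace $\E[V_n]$ by $fn^N$.
\end{proof}

\section{Limit theorems in the critical dimension}\label{sec:crit}

Here we assume that $d=2N$. Let $\varphi_\eps$ be the centered Gaussian density on $\R^d$ with covariance $\eps\,\mathrm{Id}$, and put
\begin{equation}\label{eq:gamma}
\alpha_\eps=\frac12\int_{[0,1]^N}\int_{[0,1]^N}\varphi_\eps(W_s-W_t)\dd s\dd t,\qquad\gamma=\lim_{\eps\to0}\bigl(\alpha_\eps-\E[\alpha_\eps]\bigr).
\end{equation}
This is the $N$-parameter form of Varadhan's renormalization. We show in Lemma \ref{lm:gamma} that the limit exists in $\mathrm L^2$.

\begin{theorem}\label{tm:crit}
If $d=2N$, then \eqref{eq:crit} holds, and $\Var(V_n)\sim d^{2N}\beta^{-4}\E[\gamma^2]\,n^{2N}/(\log n)^4$. Moreover, $\PP(\gamma>x)\ge\exp(-Cx^{1/N})$ for large $x$, so $\gamma$ is neither constant nor Gaussian.
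\end{theorem}

To apply \eqref{eq:key} we need to know that $q_n$ varies slowly. We deduce this from \eqref{eq:key} itself.

\begin{lemma}\label{lm:q}
We have $q_n\sim1/(\beta\log n)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} With $\psi(y)=\prod_{i=1}^N(1-|y_i|)^+$ we have
\[
n^{-N}\E[Q_n]=\frac12\sum_{u\in\Z^N}\psi(u/n)\,p_{|u|_1}(0)\le C\log(n+1).
\]
The Cauchy--Schwarz inequality gives $V_n\ge n^{2N}/(2Q_n)$, so by Jensen's inequality
\begin{equation}\label{eq:qlow}
q_n\ge c/\log(n+1).
\end{equation}
Recall that $p_k(0)\sim2(d/(2\pi k))^N$ along even $k$, and that $p_k(0)=0$ for odd $k$. The function $\psi(y/2)-\psi(y)$ has compact support and is $O(|y|)$. Hence
\begin{equation}\label{eq:DQ}
\lim_{n\to\infty}\frac{\E[\Delta_nQ]}{(2n)^N}=\frac12\Bigl(\frac d{2\pi}\Bigr)^N\int_{\R^N}\frac{\psi(y/2)-\psi(y)}{|y|_1^N}\dd y=\beta\log2.
\end{equation}
For the last equality we used $\Leb\{|y|_1\le r\}=(2r)^N/N!$ and Frullani's formula $\int_0^\infty(\psi(ry/2)-\psi(ry))\,r^{-1}\dd r=\log2$, valid for $y\neq0$.

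\smallskip\noindent\textit{Step 2.} The sequence $x_k=q_{2^k}$ is non-increasing. For large $k$ let
\[
j=j(k)=\lceil3\delta^{-1}\log_2k\rceil,\qquad\eta_k=1-x_{k+1}/x_{k-j}.
\]
By \eqref{eq:qlow}, $\theta(2^{k-j},2^{k+1})\le C/k+\eta_k^\delta$. Thus \eqref{eq:defect}, \eqref{eq:key} and \eqref{eq:DQ} give
\begin{equation}\label{eq:flow}
x_k-x_{k+1}=x_{k-j}^2\bigl(\beta\log2+o(1)+O(\eta_k^{\delta/4})\bigr).
\end{equation}
We claim that $x_{k-j}-x_{k+1}\ge cx_{k-j}^2$ for all large $k$. If $\eta_k$ is below a suitable constant $\eta>0$, this follows from \eqref{eq:flow}. Otherwise $x_{k-j}-x_{k+1}\ge\eta x_{k-j}\ge\eta x_{k-j}^2/|A|$. Consequently $1/x_{k+1}\ge1/x_{k-j(k)}+c$, and iteration yields $x_k\le C(\log k)/k$.

The bracket in \eqref{eq:flow} is bounded. Summing \eqref{eq:flow} over $j+1$ consecutive indices, we now get $x_{k-j}-x_{k+1}\le C(\log k)^3/k^2$. In view of \eqref{eq:qlow}, this implies $\eta_k\to0$. Returning to \eqref{eq:flow}, we conclude that $1/x_{k+1}-1/x_k\to\beta\log2$. This proves the lemma along powers of two.

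\smallskip\noindent\textit{Step 3.} Covering a cube by smaller cubes shows that $q_n\le(1+m/n)^Nq_m$ for all $m\le n$. It remains to compare $n$ with powers of two of order $n/\log n$ and $n\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:crit}]
For large $n$ set
\[
k=\lceil\sqrt{\log n}\,\rceil,\qquad m=2\lfloor n/2^{2k+1}\rfloor,\qquad n_i=2^{2k-i}m,\quad0\le i\le k.
\]
Then $m=n^{1-o(1)}$ and $0\le n-n_0\le n^{o(1)}$. By Lemma \ref{lm:q}, $q_r\sim q_n$ uniformly in $m\le r\le n$. Since $m/n_i\le2^{-k}$, it follows that $\max_{i\le k}\theta(m,n_i)\to0$. Let $U=V+q_m^2Q$. Applying Lemma \ref{lm:Hoef} $k$ times, we obtain
\[
\frac{\|\ol U_{n_0}\|_2}{n_0^N}\le\sum_{i=0}^{k-1}2^{-i/2}\frac{\|\Delta_{n_{i+1}}U\|_2}{n_i^N}+2^{-k/2}\frac{\|\ol U_{n_k}\|_2}{n_k^N}.
\]
The sum is $o(q_m^2)$ by \eqref{eq:key}. We have $V_r\le|A|r^N$, and $\|\ol Q_r\|_2\le Cr^N$ by Lemma \ref{lm:gamma}. So the last term is $O(2^{-k/2})$, which is also $o(q_m^2)$. As $V_n-V_{n_0}\le n^{N-1+o(1)}$, we conclude that
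\[
\Bigl\|\frac{(\log n)^2}{n^N}\,\ol V_n+\frac1{\beta^2}\,\frac{\ol Q_{n_0}}{n_0^N}\Bigr\|_2\xrightarrow[n\to\infty]{}0.
\]
Lemma \ref{lm:gamma} now gives the limit law, the asymptotics of the variance and the tail bound.

By Chebyshev's inequality, $\PP(|V_n/\E[V_n]-1|>\eps)\le C/(\eps\log n)^2$. This is summable along $n=\lfloor b^j\rfloor$ for every $b>1$. The strong law follows from the Borel--Cantelli lemma, Lemma \ref{lm:q} and the monotonicity of $V_n$, on letting $b\to1$.
\end{proof}

\section{Limit theorem in low dimensions}\label{sec:low}

Below the critical dimension the Minkowski sum fills almost all of its scaling limit $\cW=W([0,1]^N)$. The proof uses the $\mathrm L^2$ norm of the local times, a quantity studied in \cite{Chen}.

\begin{theorem}\label{tm:low}
If $1\le d<2N$, then \eqref{eq:low} holds.
\end{theorem}

\begin{proof}
Let $\eps_n=\sqrt{d/n}$. By the theorems of Donsker and Skorohod, we may choose versions of the walks for each $n$ so that $\eps_nX^i_{\lfloor ns\rfloor}\to W^i_s$ uniformly on $[0,1]$, almost surely. The cubes of side length $\eps_n$ centered at the points of $\eps_n\cS([0,n)^N)$ have total volume $\eps_n^dV_n$. They eventually lie in any neighborhood of the compact set $\cW$. Hence $\limsup_n\eps_n^dV_n\le\Leb(\cW)$.

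Let $\mu_n$ be the image of the uniform law on $[0,n)^N$ under $t\mapsto\eps_nS_t$. It converges weakly to the occupation measure $\mu$ of $W$. We have $\E[|\sum_{s<n}e^{i\xi\cdot X_s}|^2]=\sum_{s,t<n}\lambda(\xi)^{|s-t|}\le Cn/(n^{-1}+|\xi|^2)$ on $\T$, and so
\[
\E[|\hat\mu_n(\xi)|^2]\le C(1+|\xi|^2)^{-N},\qquad\xi\in\eps_n^{-1}\T.
\]
The right-hand side is integrable over $\R^d$. Therefore $\mu$ has a density $\cL\in\mathrm L^2(\PP\otimes\Leb)$. Let $\cL_n$ be the density obtained by spreading each atom of $\mu_n$ uniformly over its cube. By Plancherel's theorem and dominated convergence,
\[
\E\int\cL_n^2\dd x=(2\pi)^{-d}\int_{\eps_n^{-1}\T}\E[|\hat\mu_n(\xi)|^2]\dd\xi\xrightarrow[n\to\infty]{}\E\int\cL^2\dd x.
\]
The weak convergence of $\mu_n$ implies that $\cL_n\to\cL$ weakly in $\mathrm L^2(\PP\otimes\Leb)$. Since the norms converge, the convergence is strong. Every subsequence thus has a further subsequence which converges almost everywhere. Along it, Fatou's lemma gives
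\[
\liminf\eps_n^dV_n\ge\liminf\Leb\{\cL_n>0\}\ge\Leb\{\cL>0\}\qquad\PP\text{-a.s.}
\]
By Lemma \ref{lm:dens} the last quantity equals $\Leb(\cW)$. Hence $\eps_n^dV_n\to\Leb(\cW)$ in probability.
\end{proof}

\section{Technical results}\label{sec:tech}

The first lemma rests on a discrete Tanaka formula. Yor \cite{Yor} used a formula of this kind for self-intersections of Brownian motion in $\R^3$.

\begin{lemma}\label{lm:T}
If $d=2N+1$, then the variable $T_n$ from \eqref{eq:T} satisfies
\[
\Var(T_n)\sim\frac{4d\beta^2}{(d-1)(d-2)}\,n\log n.
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $u=G*\kappa$. We show that
\begin{equation}\label{eq:u}
u(x)=\beta|x|^{-1}+O(|x|^{-3}),\qquad|x|\to\infty.
\end{equation}
The transform $\hat u=(1+\lambda)^{N-1}(1-\lambda)^{-N}$ is integrable, and it is smooth on the torus away from the origin. Near the origin it equals $2^{N-1}(2d)^N|\xi|^{-2N}$ plus a remainder whose derivatives of order $k\ge0$ are $O(|\xi|^{2-2N-k})$. The inverse Fourier transform of $|\xi|^{-2N}$ on $\R^{2N+1}$ is $(4^N\pi^N(N-1)!\,|x|)^{-1}$. A smooth cutoff changes it by a function which decays rapidly at infinity. This gives the main term. We split the remainder by a smooth dyadic partition of unity. By integration by parts, the piece with $|\xi|\asymp2^{-j}$ contributes $O(2^{-3j}\min\{1,(2^j/|x|)^4\})$. These bounds sum to $O(|x|^{-3})$.

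\smallskip\noindent\textit{Step 2.} Write $Pu=p_1*u$ and $\langle x\rangle=1+|x|$. The bound on $p_s$ implies that $\sup_z\E[\langle z+X_s\rangle^{-a}]\le C(s+1)^{-a/2}$ for $a\in\{1,3\}$. Hence, by \eqref{eq:Kac},
\begin{equation}\label{eq:sums}
\Bigl\|\sum_{s<n}\langle X_s\rangle^{-1}\Bigr\|_2\le C\sqrt n,\qquad\Bigl\|\sum_{s\ge0}\langle X_s\rangle^{-3}\Bigr\|_2\le C.
\end{equation}
Since $\kappa=u-Pu$, a telescoping sum shows that, up to a deterministic term, $T_n$ equals
\[
\sum_{t=1}^{n-1}D_t-\sum_{s<n}Pu(X_{n-1}-X_s),\qquad D_t=\sum_{s<t}\bigl(u(X_t-X_s)-Pu(X_{t-1}-X_s)\bigr).
\]
The $D_t$ are martingale differences. By time reversal and \eqref{eq:sums}, the subtracted sum has norm $O(\sqrt n)$. It thus suffices to prove that $\E[D_t^2]\sim\frac{4d\beta^2}{(d-1)(d-2)}\log t$.

\smallskip\noindent\textit{Step 3.} By time reversal, $D_t$ has the law of $\sum_{s<t}(u(X_s+\zeta)-Pu(X_s))$, where $\zeta$ is an independent copy of $X_1$. Let $v(x)=x/|x|^3$ and $w(x)=x/|x|$, with $v(0)=w(0)=0$. By \eqref{eq:u}, the summand is $-\beta\,\zeta\cdot v(X_s)+O(\langle X_s\rangle^{-3})$. As $\zeta$ has covariance $d^{-1}\mathrm{Id}$,
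\[
\|D_t\|_2=\frac\beta{\sqrt d}\,\Bigl\|\sum_{s<t}v(X_s)\Bigr\|_2+O(1).
\]
The Laplacian of $w$ is $-(d-1)v$, so Taylor's formula gives $Pw-w=-\frac{d-1}{2d}v+O(\langle x\rangle^{-3})$. Consider the martingale $M_t=w(X_t)-\sum_{s<t}(Pw-w)(X_s)$. As $w$ is bounded, \eqref{eq:sums} yields
\[
\Bigl\|\sum_{s<t}v(X_s)\Bigr\|_2=\frac{2d}{d-1}\|M_t\|_2+O(1).
\]
We have $\sum_{i,j}(\partial_iw_j)^2=(d-1)|x|^{-2}$. Also $\E[|X_s|^{-2};X_s\ne0]\sim d/((d-2)s)$ by the central limit theorem, with uniform integrability provided by the bound for $a=3$ in Step 2. Therefore
\[
\E[|M_t|^2]=\frac{d-1}d\sum_{s<t}\E[|X_s|^{-2};X_s\neq0]+O(1)\sim\frac{d-1}{d-2}\log t.
\]
The last three displays give the required asymptotics.
\end{proof}

\begin{lemma}\label{lm:gamma}
Let $d=2N$. The limit $\gamma$ in \eqref{eq:gamma} exists in $\mathrm L^2$, and $n^{-N}\ol Q_n$ converges to $d^N\gamma$ in distribution, together with its second moment. For large $x$ we have $\PP(\gamma>x)\ge\exp(-Cx^{1/N})$.
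\end{lemma}

\begin{proof}
Fix $M\in\N$ and let $U=Q-Q^M$. The variable $\Delta_rU$ is a sum of $2^N-1$ terms $(\ell_B-p_M*\ell_B,\ell_{B'})$ with $B,B'$ disjoint. Hence $\|\Delta_rU\|_2\le C(M/r)^{1/16}r^N$. For $M\le2r$ this is Lemma \ref{lm:smooth} with $m=1$, and otherwise it follows from Lemma \ref{lm:mom}. By \eqref{eq:round}, $\|U_{2r+1}-U_{2r}\|_2$ obeys the same bound. Lemma \ref{lm:Hoef} shows that $w_n=n^{-N}\|\ol U_n\|_2$ satisfies $w_n\le2^{-1/2}w_{\lfloor n/2\rfloor}+C(M/n)^{1/16}$. Since $w_1=0$, we get
\begin{equation}\label{eq:QM}
n^{-N}\bigl\|\ol Q_n-\ol Q{}^M_n\bigr\|_2\le C(M/n)^{1/16}.
\end{equation}

Now fix $\eps>0$ and take $M=\lceil\eps n\rceil$. The local central limit theorem \cite[Chapter 2]{LL} states that, uniformly in $x$,
\[
n^Np_M(x)=\bigl(1+(-1)^{M+x_1+\dots+x_d}\bigr)\,d^N\varphi_\eps\bigl(x\sqrt{d/n}\bigr)+o(1).
\]
For $x=S_s-S_t$ the sign is deterministic and alternates in each coordinate of $s$. By tightness of the rescaled paths, its contribution to $n^{-N}Q_n^M$ vanishes in the limit. Donsker's theorem then shows that $n^{-N}Q^M_n$ converges in distribution to $d^N\alpha_\eps$, jointly for finitely many $\eps$. These variables are bounded for fixed $\eps$, so their moments converge as well. From \eqref{eq:QM} we infer that $\|\ol\alpha_\eps-\ol\alpha_{\eps'}\|_2\le C\eps^{1/16}$ for $\eps'<\eps$. Thus $\gamma$ exists and
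\begin{equation}\label{eq:rate}
\|\gamma-\ol\alpha_\eps\|_2\le C\eps^{1/16}.
\end{equation}
The convergence of $n^{-N}\ol Q_n$ follows from \eqref{eq:QM} and \eqref{eq:rate} as $\eps\to0$.

For the tail bound, let $\mu$ be the occupation measure of $W$. The formula $\alpha_\eps=\frac12(2\pi)^{-d}\int e^{-\eps|\xi|^2/2}|\hat\mu(\xi)|^2\dd\xi$ shows that $\alpha_\eps$ is decreasing in $\eps$. For $\eps\le1/2$,
\[
\E[\alpha_\eps]=\frac12\iint\bigl(2\pi(\eps+|s-t|_1)\bigr)^{-N}\dd s\dd t\le C\log(1/\eps).
\]
For small $r$, all $N$ Brownian motions stay in the ball of radius $r$ with probability at least $e^{-C_0/r^2}$. On this event $\alpha_\eps\ge\alpha_{r^2}\ge cr^{-2N}$ for every $\eps\le r^2$. Choose $\eps=e^{-16C_0/r^2}$. By \eqref{eq:rate}, $\PP(|\gamma-\ol\alpha_\eps|>1)\le Ce^{-2C_0/r^2}$. Hence
\[
\PP\bigl(\gamma\ge cr^{-2N}-Cr^{-2}-1\bigr)\ge\tfrac12e^{-C_0/r^2}
\]
for small $r$. As $N\ge2$, this proves the bound.
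\end{proof}

\begin{lemma}\label{lm:dens}
Let $d<2N$, and let $\cL$ be the occupation density of $W$ on $[0,1]^N$. Almost surely, $\Leb\{\cL>0\}=\Leb(\cW)$.
\end{lemma}

\begin{proof}
Clearly $\cL=0$ almost everywhere outside $\cW$. By the Lebesgue density theorem, it suffices to show that $\{\cL>0\}$ has positive upper density at every point of $\cW$.

For a closed dyadic cube $b\subset[0,1]^N$, let $\cL_b\le\cL$ be the occupation density of $W$ on $b$. Let $\osc(b)$ be the sum over $i$ of the oscillation of $W^i$ on the $i$-th side of $b$. A chain is a sequence $[0,1]^N=b_0\supset b_1\supset\cdots$ of dyadic cubes in which $b_k$ has side length $2^{-k}$. Let $b_k^*$ be the subcube of $b_{k-1}$ opposite to $b_k$, so that each of its sides is the other half of the corresponding side of $b_{k-1}$. Along a fixed chain, the pairs
\[
(Y_k,Z_k)=\bigl(2^{k/2}\osc(b_k^*),\ 2^{kd/2}\Leb\{\cL_{b_k^*}>0\}\bigr),\qquad k\ge1,
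\]
depend on disjoint sets of increments. By scaling they are i.i.d., with $\E[e^{Y_1}]<\infty$ and $Z_1>0$ almost surely. We can therefore choose $C_0,c_0>0$ so that, for every $K$, each of the inequalities
\[
\sum_{k\le K}Y_k\le C_0K,\qquad|\{k\le K:Z_k<c_0\}|\le K/4
\]
fails with probability at most $4^{-NK}$. There are $2^{NK}$ choices of $b_1,\dots,b_K$. By the Borel--Cantelli lemma, almost surely both inequalities hold for all large $K$ and all chains.

Let $x=W_t$, and take a chain which shrinks to $t$. We have $\osc(b_{k-1})\le\osc(b_k^*)+\osc(b_k)$ and $\osc(b_k)\to0$. Since $Y_j\le C_0j$ for large $j$, it follows that for large $K$,
\[
\sum_{k\le K}2^{k/2}\osc(b_{k-1})\le\sum_{k\le K}\sum_{j\ge k}2^{-(j-k)/2}Y_j\le C_1K.
\]
Thus at least $K/2$ indices $k\le K$ satisfy both $\osc(b_{k-1})\le4C_12^{-k/2}$ and $Z_k\ge c_0$. For each such $k$, the ball of radius $4C_12^{-k/2}$ about $x$ contains $W(b_k^*)$. It therefore meets $\{\cL>0\}$ in a set of measure at least $c_02^{-kd/2}$. This gives the positive upper density at $x$.
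\end{proof}

\end{document}
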